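\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GC}{G^{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Nilpotent potentials and finite uniton type]{Nilpotent potentials for harmonic maps of finite uniton type: a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we examine the theorem of Dorfmeister and Wang that a harmonic map of finite uniton type into an inner symmetric space has a nilpotent normalized potential with initial condition identity. As stated, this theorem is false: we construct explicit counterexamples, with compact and with non-compact target, for which it fails at every base point. It becomes true if one admits a dressing transformation and avoids a discrete set of base points, and both changes are necessary. We give a short proof of the corrected theorem, for all Riemann surfaces and all compact or non-compact inner symmetric spaces at once. The proof consists in bringing one matrix into triangular form over a polynomial ring.
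\end{abstract}

\maketitle

{\bf Keywords:} finite uniton type; inner symmetric spaces; normalized potential; initial condition; dressing.

MSC(2020): 58E20; 53C43; 53C35; 22E67

\tableofcontents

\section{Introduction}

Since the work of Uhlenbeck \cite{Uh} and Segal \cite{Se} it has been known that harmonic two-spheres in $U(n)$ are described by Laurent polynomials in a loop parameter $\lambda$. Burstall and Guest \cite{BuGu} studied all harmonic maps with this property into compact semisimple Lie groups and compact inner symmetric spaces, and they obtained these maps from meromorphic data in nilpotent Lie algebras. Their argument places an extended solution in an unstable manifold of the energy functional on the loop group, reduces the label of this manifold to a canonical element, and then uses coordinates on a big cell. The later treatments and extensions \cite{Gu,EMQ,CP,FSW} build on the same decomposition.

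Dorfmeister and Wang \cite{DW} translated this theory into the language of the DPW method \cite{DPW} and carried it over to non-compact targets by their duality theorem \cite{DWdual}. In the DPW method one fixes a base point $p$ and uses the extended frame $F^p$ with $F^p(p)=e$. Its negative Birkhoff factor $F^p_-$ is the normalized frame, and $\eta^p=(F^p_-)^{-1}\dd F^p_-$ is the normalized potential. Let $G/K$ be an inner symmetric space with involution $\sigma(g)=hgh^{-1}$. In the notation recalled in Section 2, the main result of \cite{DW} (Theorems 4.20 and 5.1 there; see also \cite[Theorem 2.20]{DW24}) is the following assertion.

\begin{itemize}
\item[(A)] {\em Let $\F:M\to G/K$ be a full harmonic map of finite uniton type and let $p\in M$. Then there is a canonical element $\xi$ with $\exp(\pi\xi)=h$ such that $\lambda\eta^p$ is a meromorphic one-form on $M$ with values in
\[\mathfrak p_\xi:=\bigoplus_{j\geq0}\mathfrak g^\xi_{2j+1},\]
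and hence in a nilpotent Lie subalgebra of $\mathfrak g^\C$.}
\end{itemize}

Our aim is a simpler proof of this result. We cannot prove it at the stated strength, because (A) is false, even if one is free to choose $p$.

\begin{theorem}\label{thm-counter}
There are full harmonic maps of finite uniton type
\begin{enumerate}
\item[(a)] $S^2\to Gr_3(\C^6)=PU(6)/P(U(3)\times U(3))$,
\item[(b)] $\{|z|<\frac12\}\to PU(3,3)/P(U(3)\times U(3))$,
\item[(c)] $S^2\to Gr_3(\C^6)\times Gr_3(\C^6)$,
\end{enumerate}
for which the values of $\lambda\eta^p$ are not contained in any solvable Lie subalgebra of $\mathfrak g^\C$. This holds for all $p\neq\infty$ in case {\rm(a)}, and for all $p$ in cases {\rm(b)} and {\rm(c)}. The same is true if $K$ is replaced by the full fixed point group $G^\sigma$.
\end{theorem}

What fails is only the normalization at the base point. The next theorem keeps all surfaces, all targets and the precise form of the potential in (A), and it does not need fullness.

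\begin{theorem}\label{thm-main}
Let $\F:M\to G/K$ be a harmonic map of finite uniton type from a connected Riemann surface into a compact or non-compact inner symmetric space, and let $F$ be an extended frame as in Definition \ref{def-fut}. Then there are a canonical element $\xi$ with $\exp(\pi\xi)=h$, a discrete set $D\subset M$, and a $\mathfrak p_\xi$-valued meromorphic one-form $A$ on $M$ with poles in $D$, such that the following holds.
\begin{enumerate}
\item On $M\setminus D$ we have
\[F=\gamma\, C\, V_+,\qquad C^{-1}\dd C=\lambda^{-1}A.\]
Here $\gamma\in\Lambda\GC_\sigma$ is a constant algebraic loop, $V_+$ takes values in $\Lambda^+\GC_\sigma$, and $C$ takes values in $\Lambda^-_*\GC_\sigma$. The map $C$ is meromorphic on $M$ and polynomial in $\lambda^{-1}$, and all $C(z,\lambda)$ lie in one unipotent subgroup of $\GC$. If $G$ is compact, then $\gamma\in\Lambda G_\sigma$, so that $\gamma^{-1}F$ is an extended frame of a map congruent to $\F$.
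\item For each $p\in M\setminus D$ there is a polynomial loop $g_+\in\Lambda^+\GC_\sigma$ with
\[g_+F^p=C^p\,V_+,\qquad C^p:=C(p)^{-1}C.\]
Thus the dressing of $F^p$ by $g_+$ has the normalized frame $C^p$, with initial condition $C^p(p)=e$, and the nilpotent normalized potential $\lambda^{-1}A$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm-counter} the loop $g_+$ cannot be omitted, and by Proposition \ref{prop-sharp} neither can the set $D$.

The new part of Theorem \ref{thm-main} is its proof. For compact $G$, statement (1) is due to Burstall and Guest \cite[Theorem 5.4 and Appendix B]{BuGu}; see also \cite[Theorem 4.16]{DW}. That a change of initial condition amounts to dressing is pointed out in \cite[Theorem 1.11]{Gu} and \cite[Remark 4.17]{DW}. That the potential does not see the real form is the idea of \cite{DWdual}.

We regard the normalized frame as a single matrix of Laurent polynomials over the field $\mathcal M$ of meromorphic functions on $M$. Since $\mathcal M[\lambda]$ is a principal ideal domain, this matrix becomes triangular after right multiplication by a matrix which is polynomial in $\lambda$. The diagonal entries are then units, hence monomials in $\lambda$, and their exponents give the constant loop $\gamma$. What remains is unipotent. The triangularization is the classical Iwasawa decomposition of Chevalley groups \cite{IM}, \cite[\S8]{St}, and we include its proof. We need no cell decomposition of a loop group, no reduction to canonical elements, no extended solutions, no Cartan embedding and no duality theorem.

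Section 2 fixes notation and recalls what we use from the DPW method. Section 3 contains the proof of Theorem \ref{thm-main} and of its converse. In Section 4, which is independent of that proof, we construct the counterexamples, locate the gap in \cite{DW}, and comment on the application to Willmore surfaces.

\section{Review of loop groups and of the DPW method}

As in \cite{DW}, $G$ is a connected real semisimple Lie group with trivial center. We view it as a subgroup of the adjoint group $\GC\subset SL(\mathfrak g^\C)$, which is a linear algebraic group. The involution of $G$ is $\sigma(g)=hgh^{-1}$, where $h\in\GC$ has order two, and $(G^\sigma)^0\subset K\subset G^\sigma$. We write $\mathfrak g=\mathfrak k\oplus\mathfrak p$ for the eigenspace decomposition. Neither $G$ nor $K$ has to be compact. A map into $G/K$ is {\em full} if $e$ is the only element of $G$ which fixes its image pointwise. Discrete subsets are understood to be closed.

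\subsection{Loop groups and extended frames}

Let $\Lambda\GC$ be the group of loops $S^1\to\GC$ with absolutely convergent Fourier series. The subgroups $\Lambda^+\GC$ and $\Lambda^-\GC$ consist of the loops which extend holomorphically, with values in $\GC$, to $|\lambda|<1$ and to $1<|\lambda|\le\infty$ respectively. In $\Lambda^-_*\GC$ we also require the value $e$ at $\infty$. The subscript $\sigma$ marks {\em twisted} loops, $g(-\lambda)=hg(\lambda)h$, and $\Lambda G_\sigma$ is the group of twisted loops in $G$. Laurent polynomial loops are called {\em algebraic}. By Liouville's theorem a loop has at most one {\em Birkhoff factorization} $g=g_-g_+$ with $g_-\in\Lambda_*^-\GC$ and $g_+\in\Lambda^+\GC$.

An {\em extended frame} is a smooth map $F$ from an open subset of a Riemann surface to $\Lambda G_\sigma$ such that
\begin{equation}\label{eq-ext}
F^{-1}\dd F=\lambda^{-1}\alpha'_{\mathfrak p}+\alpha_{\mathfrak k}+\lambda\alpha''_{\mathfrak p},
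\end{equation}
with $\alpha'_{\mathfrak p}$ of type $(1,0)$ and $\alpha''_{\mathfrak p}$ of type $(0,1)$. A map $\F$ into $G/K$ is harmonic if and only if it is locally of the form $F|_{\lambda=1}K$ for an extended frame $F$ \cite{DPW}. By \eqref{eq-ext}, on a connected domain $F|_{\lambda=1}$ determines $F$ up to a constant loop on the left. The following observation is standard.

\begin{lemma}\label{lem-recog}
Let $F=CV_+$, where $F$ and $V_+$ are smooth maps into $\Lambda G_\sigma$ and $\Lambda^+\GC$, and $C^{-1}\dd C$ is a $(1,0)$-form containing no power of $\lambda$ below $\lambda^{-1}$. Then $F$ is an extended frame.
\end{lemma}

\begin{proof}
The form $F^{-1}\dd F=V_+^{-1}(C^{-1}\dd C)V_++V_+^{-1}\dd V_+$ contains no power below $\lambda^{-1}$, and the coefficient of $\lambda^{-1}$ is of type $(1,0)$. Since the form is real and twisted, \eqref{eq-ext} follows.
\end{proof}

\subsection{Finite uniton type and normalized potentials}

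We phrase \cite[Definition 3.6]{DW} with local frames, so that $M=S^2$ needs no separate discussion.

\begin{definition}\label{def-fut}
A harmonic map $\F:M\to G/K$ is of {\em finite uniton type} if $M$ is covered by open sets carrying extended frames $F$ of $\F$ such that
\begin{enumerate}
\item[(U1)] on overlaps these frames differ by $K$-valued functions on the right;
\item[(U2)] for some $d$, they contain only powers $\lambda^j$ with $|j|\le d$.
\end{enumerate}
\end{definition}

We denote all these local frames by $F$. For $p\in M$ the frame {\em based at $p$} is $F^p=F(p)^{-1}F$. It belongs to a map which is congruent to $\F$ and sends $p$ to $eK$. Any other extended frame of a congruent map with value $e$ at $p$ has the form $k(p)^{-1}F^pk$ for a $K$-valued function $k$.

The only further result on harmonic maps that we use is the one which defines the normalized potential.

\begin{theorem}[\cite{DPW}; see \cite{BD} for non-compact groups]\label{thm-DPW}
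Let $F$ be an extended frame on a disc with $F(p)=e$. Outside a discrete set, $F$ has a Birkhoff factorization $F=F_-F_+$ with twisted factors. The factor $F_-$ is meromorphic on the disc, and $F_-^{-1}\dd F_-$ is $\lambda^{-1}$ times a $\mathfrak p^\C$-valued meromorphic one-form.
\end{theorem}

Let $\F$ be of finite uniton type. Every point of $M$ lies in a topological disc containing $p$, and we apply Theorem \ref{thm-DPW} to $F^p$ on these discs. By (U1) the negative factors agree on overlaps. They define the {\em normalized frame} $F^p_-$ and the {\em normalized potential} $\eta^p$ on all of $M$, uniquely up to conjugation by a constant in $K$. By (U2), the powers of $\lambda$ in $F^p_-=F^p(F^p_+)^{-1}$ are bounded below. Hence
\begin{equation}\label{eq-point}
F^p_-\in\GC\big(\mathcal M[\lambda^{-1}]\big).
\end{equation}
Here $\mathcal M$ is the field of meromorphic functions on $M$, and for a $\C$-algebra $R$ we write $\GC(R)$ for the group of matrices over $R$ which satisfy the equations of $\GC$.

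For $g_+\in\Lambda^+\GC_\sigma$, the {\em dressing} of $F^p$ by $g_+$ is the first factor in the splitting $g_+F^p\in\Lambda G_\sigma\cdot\Lambda^+\GC_\sigma$, chosen to equal $e$ at $p$. It exists near $p$, and everywhere if $G$ is compact. Its normalized frame is the negative Birkhoff factor of $g_+F^p$.

\subsection{Canonical elements}\label{sec-can}

Choose a maximal compact subgroup $U\subset\GC$ containing $h$, with $U=G$ if $G$ is compact. Let $T$ be the complexification of a maximal torus of $U$ containing $h$. An element $\xi$ of the Lie algebra of $T\cap U$ is {\em canonical} \cite{BuGu} if, for some system of simple roots $\theta_1,\dots,\theta_l$, each $\theta_i(\xi)$ is $0$ or $\sqrt{-1}$. We denote by $\mathfrak g^\xi_j\subset\mathfrak g^\C$ the eigenspace of $\ad\xi$ for $\sqrt{-1}\,j$, and by $r(\xi)$ the largest $j$ with $\mathfrak g_j^\xi\ne0$. The space $\mathfrak p_\xi$ lies in the nilpotent Lie algebra $\bigoplus_{j>0}\mathfrak g^\xi_j$.

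\section{Nilpotent potentials: compact and non-compact case}

\subsection{A decomposition of algebraic loops}

Fix a Borel subgroup $B=TN$ of $\GC$, with unipotent radical $N$ and $\mathfrak n=\mathrm{Lie}(N)$. Each simple root $\theta$ gives a homomorphism $\varphi_\theta:SL_2\to\GC$ which maps upper triangular matrices into $B$. We use the basic fact that, over any field $E\supset\C$, the sets
\[P_\theta=B(E)\,\varphi_\theta(SL_2(E))\]
are subgroups which together generate $\GC(E)$; see \cite[\S3]{St} or \cite[\S21]{Bo}. The next lemma is classical, cf.\ \cite[\S8]{St}. For the general linear group it amounts to the Hermite normal form.

\begin{lemma}\label{lem-tri}
Let $L\supset\C$ be a field. Every $g\in\GC(L[\lambda,\lambda^{-1}])$ can be written as
\[g=\delta\,u\,Q,\]
where $\delta:\C^*\to T$ is an algebraic homomorphism, $u\in N(L[\lambda^{-1}])$ satisfies $u|_{\lambda=\infty}=e$, and $Q\in\GC(L[\lambda])$.
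\end{lemma}

\begin{proof}
Put $R=L[\lambda]$ and $E=L(\lambda)$. The bottom row of any $x\in SL_2(E)$ is proportional to a pair of coprime polynomials. By B\'ezout's identity this pair is the bottom row of some $y\in SL_2(R)$, and then $xy^{-1}$ is upper triangular. Hence $P_\theta\subset B(E)\GC(R)$, and therefore
\[P_\theta\cdot B(E)\GC(R)=P_\theta\,\GC(R)\subset B(E)\GC(R).\]
As the $P_\theta$ generate $\GC(E)$, we get $\GC(E)=B(E)\GC(R)$.

Write $g=bQ$ accordingly. Then $b=gQ^{-1}$ has entries in $L[\lambda,\lambda^{-1}]$. Since $B\cong T\times N$ as a variety, so do the factors of $b=tn$. The units of $L[\lambda,\lambda^{-1}]$ are the monomials, so $t=\delta(\lambda)t_0$ with a homomorphism $\delta$ and $t_0\in T(L)$. Replacing $n$ by $t_0nt_0^{-1}$ and $Q$ by $t_0Q$ we obtain $g=\delta nQ$.

Finally, let $N=N_1\supset N_2\supset\cdots$ be the lower central series. If $n$ lies in $N_j$, split $\log n=x_-+x_+$ into the terms with negative and with non-negative powers of $\lambda$. Then $\exp(-x_-)\,n\exp(-x_+)$ lies in $N_{j+1}$. After finitely many steps we have $n=uv$, with $u$ as required and $v\in N(R)$. We absorb $v$ into $Q$.
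\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Choose any $z_0\in M$. We may assume $F=F^{z_0}$, since the real algebraic loop $F(z_0)$ can be absorbed into $\gamma$. Write $F=F_-F_+$ and $\eta=F_-^{-1}\dd F_-$. By \eqref{eq-point} we can apply Lemma \ref{lem-tri} with $L=\mathcal M$:
\[F_-(z,\lambda)=\delta(\lambda)\,u(z,\lambda)\,Q(z,\lambda).\]
Let $D$ consist of the points where $F$ has no Birkhoff factorization and of the poles of the finitely many coefficients of $u$ and $Q$. This set is discrete.

\smallskip
{\em The potential.} Since $\delta$ does not depend on $z$,
\[u^{-1}\dd u=Q\eta Q^{-1}-\dd Q\,Q^{-1}.\]
The left side is $\mathfrak n$-valued and contains only negative powers of $\lambda$. The right side contains no power below $\lambda^{-1}$. So $u^{-1}\dd u$ is $\lambda^{-1}$ times an $\mathfrak n$-valued meromorphic one-form on $M$.

\smallskip
{\em The twisting.} Put $h'=\delta(-1)h\in T$, so that $h'^2=e$. As $F_-$ is twisted,
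\[u(-\lambda)\,Q(-\lambda)=\big(h'u(\lambda)h'\big)\big(h'Q(\lambda)h\big).\]
Uniqueness of the Birkhoff factorization gives
\[u(-\lambda)=h'u(\lambda)h',\qquad Q(-\lambda)=h'Q(\lambda)h.\]
At $\lambda=0$ and any $z\notin D$, the second equation shows that $h$ and $h'$ are conjugate in $\GC$. Conjugate elements of $T$ are conjugate under the Weyl group, so $h'=whw^{-1}$ for some $w\in U$ normalizing $T$. Set
\[\gamma=\delta w,\qquad C=w^{-1}uw,\qquad V_+=w^{-1}QF_+.\]
Then $F=\gamma CV_+$, and all three factors are twisted because $h'w=wh$. Moreover $\gamma(S^1)\subset U$, which is $G$ in the compact case. We have $C^{-1}\dd C=\lambda^{-1}A$ with $A$ taking values in $\mathfrak n'=\Ad(w^{-1})\mathfrak n$. Since $C$ is twisted, $A$ also takes values in $\mathfrak p^\C$.

\smallskip
{\em The canonical element.} Let $\theta_1,\dots,\theta_l$ be the simple roots belonging to $\mathfrak n'$. On the root space of $\theta_i$ the involution $h$ acts by $(-1)^{m_i}$ with $m_i\in\{0,1\}$. Define $\xi$ by $\theta_i(\xi)=\sqrt{-1}\,m_i$. Then $\xi$ is canonical, and $\exp(\pi\xi)=h$ because $\GC$ has trivial center. Thus $\mathfrak p^\C$ is the sum of the $\mathfrak g^\xi_j$ with $j$ odd. As $\mathfrak n'\subset\bigoplus_{j\ge0}\mathfrak g^\xi_j$, we get $\mathfrak n'\cap\mathfrak p^\C\subset\mathfrak p_\xi$. This proves (1).

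\smallskip
{\em The initial condition.} For $p\notin D$ put $g_+=V_+(p)=C(p)^{-1}\gamma^{-1}F(p)$. This loop is algebraic and lies in $\Lambda^+\GC_\sigma$, so it is a polynomial. We have
\[g_+F^p=C(p)^{-1}\gamma^{-1}F=C(p)^{-1}C\,V_+,\]
which proves (2). \qed

\subsection{The converse, and the relation to the work of Burstall and Guest}

The converse is the usual DPW construction; compare \cite[Proposition 3.3]{DW}.

\begin{proposition}\label{prop-conv}
Let $\xi$ be canonical with $\exp(\pi\xi)=h$, and let $A$ be a $\mathfrak p_\xi$-valued meromorphic one-form on $M$ which is regular at $p$. Assume that the solution of $C^{-1}\dd C=\lambda^{-1}A$, $C(p)=e$, is meromorphic on $M$. Let $g_+\in\Lambda^+\GC_\sigma$, and let $M'\ni p$ be the open set on which $C$ is regular and $g_+^{-1}C\in\Lambda G_\sigma\cdot\Lambda^+\GC_\sigma$. Then the first factor $F$ defines a harmonic map $M'\to G/G^\sigma$ of finite uniton type.
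\end{proposition}

\begin{proof}
The Lie algebras of the two groups span $\Lambda\mathfrak g^\C_\sigma$. So their product is open, and locally the factors can be chosen smoothly. By Lemma \ref{lem-recog}, $F$ is an extended frame. The two groups intersect in $G^\sigma$, which gives (U1). Any product of more than $2r(\xi)$ elements of $\ad\mathfrak p_\xi$ vanishes, so the Picard iteration for $C$ terminates, and $F$ contains no power below $\lambda^{-2r(\xi)}$. Since $F$ is real, (U2) follows.
\end{proof}

\begin{remark}
Let $G$ be compact and $K=G^\sigma$, and put $\gamma_\xi(e^{\sqrt{-1}t})=\exp(t\xi)$ for a canonical $\xi$ with $\exp(\pi\xi)=h$.
\begin{enumerate}
\item The equivalence of finite uniton type and finite uniton number \cite[Theorem 1.1]{DW} is not affected by our counterexample. We recall the reason. For an extended frame $F$ put $F_1=F|_{\lambda=1}$ and $\Phi=\gamma_\xi FF_1^{-1}$. Then $\Phi|_{\lambda=1}=e$, $\Phi|_{\lambda=-1}=F_1hF_1^{-1}$, and
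\[\Phi^{-1}\dd\Phi=\Ad(F_1)\big((\lambda^{-1}-1)\alpha'_{\mathfrak p}+(\lambda-1)\alpha''_{\mathfrak p}\big).\]
So $\Phi$ is an extended solution in the sense of \cite{Uh}. Under (U1) and (U2) it is algebraic and defined on $M$. Conversely, any extended solution $\Psi$ of the same map differs from $\Phi$ by a constant loop on the left. If $F(p)=e$, this gives $F=\Psi(p)^{-1}\Psi F_1$. Hence (U1) and (U2) hold if $\Psi$ is algebraic and defined on $M$.
\item The element $\xi$ of Theorem \ref{thm-main} bounds the uniton number as in \cite{BuGu}. Indeed, $P=\gamma_\xi C^p\gamma_\xi^{-1}$ satisfies $P(p)=e$, and $P^{-1}\dd P$ is polynomial in $\lambda$. So $P$ takes values in $\Lambda^+\GC$. Write $\gamma C(p)\gamma_\xi^{-1}=\rho\rho_+$, where $\rho$ is a based loop in $G$ and $\rho_+\in\Lambda^+\GC$ \cite[Chapter 8]{PS}. Then $\rho^{-1}F=\rho_+P\gamma_\xi V_+$ contains no power below $\lambda^{-r(\xi)}$. Being real, it contains none above $\lambda^{r(\xi)}$.
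\end{enumerate}
\end{remark}

\section{On the initial condition: a counterexample}

In this section $\GC=PGL(6,\C)$ and $h=\diag(I_3,-I_3)$. We compute with $6\times6$ matrices, written in $3\times 3$ blocks. A prime denotes $\dd/\dd z$.

\subsection{A family of potentials which is stable under dressing}

Put
\[f(z)=(1,z,z^2)^t,\qquad\phi(z)=(z^2,-2z,1),\qquad S(z)=f(z)\phi(z).\]
Then $\phi(z)f(w)=(z-w)^2$. In particular $\phi f=\phi f'=0$, so that $S^2=SS'=0$. For holomorphic functions $a_1,a_2$ on a domain in $\C$ consider
\begin{equation}\label{eq-X}
X=X_{a_1,a_2}=\begin{pmatrix}0&a_1S\\a_2S&0\end{pmatrix}.
\end{equation}
We have $X^2=XX'=0$. Hence $I+\lambda^{-1}X$ is a twisted loop of determinant one, and
\begin{equation}\label{eq-pot}
(I+\lambda^{-1}X)^{-1}\dd(I+\lambda^{-1}X)=\lambda^{-1}X'\dd z.
\end{equation}

\begin{lemma}\label{lem-nonsolv}
If neither $a_1$ nor $a_2$ vanishes identically, then no solvable Lie subalgebra of $\mathfrak{sl}(6,\C)$ contains all values of $X'$.
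\end{lemma}

\begin{proof}
Differentiating $X^2=0$ and $XX'=0$ gives $X'X=0$ and $(X')^2=-XX''$. So $(X')^3=0$. If the values of $X'$ lay in a solvable subalgebra, then by Lie's theorem they would be triangular in a common basis. Being nilpotent, they would be strictly triangular, and $\tr(X'(z)X'(w))$ would vanish identically. But
\[\tr\big(X(z)X(w)\big)=\big(a_1(z)a_2(w)+a_2(z)a_1(w)\big)(z-w)^4,\]
and applying $\partial_z\partial_w$ we find
\[\tr\big(X'(z)X'(w)\big)=-24\,a_1(w)a_2(w)(z-w)^2+O\big((z-w)^3\big)\not\equiv0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem-dress}
Let $g=I+\lambda Y+O(\lambda^2)\in\Lambda^+GL(6,\C)$ with $Y=\left(\begin{smallmatrix}0&Y_2\\Y_1&0\end{smallmatrix}\right)$. Where the denominators do not vanish, put
\[\tilde a_i=\frac{a_i}{1+a_i\,\phi Y_if},\qquad\tilde X=X_{\tilde a_1,\tilde a_2}.\]
Then the negative Birkhoff factor of $g\,(I+\lambda^{-1}X)$ is $I+\lambda^{-1}\tilde X$.
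\end{lemma}

\begin{proof}
Consider $W=(I-\lambda^{-1}\tilde X)\,g\,(I+\lambda^{-1}X)$. The coefficient of $\lambda^{-2}$ is $-\tilde XX=0$. The coefficient of $\lambda^{-1}$ is $X-\tilde X-\tilde XYX$. This matrix is block off-diagonal. Since $SY_iS=(\phi Y_if)S$, its two blocks are
\[(a_i-\tilde a_i-\tilde a_ia_i\,\phi Y_if)\,S=0.\]
So $W$ is holomorphic for $|\lambda|<1$. As $\det W=\det g$, it lies in $\Lambda^+GL(6,\C)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-counter}}

From now on
\[a_1=z,\qquad a_2=z^2.\]
Let $\varepsilon=\pm1$, and let $*$ denote the adjoint for the Hermitian form $\diag(I_3,\varepsilon I_3)$, so that $X^*=\varepsilon\bar X^t$. For $\varepsilon=1$ we take $G=PU(6)$ and $M=\C$. For $\varepsilon=-1$ we take $G=PU(3,3)$ and $M=\{|z|<\frac12\}$. In both cases $K$ is $P(U(3)\times U(3))$ or $G^\sigma$.

\smallskip
{\em The extended frame.} For $\lambda\in S^1$ set
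\[Z=\lambda^{-1}X-\lambda X^*,\qquad H=I-Z^2=I+XX^*+X^*X.\]
The matrix $H$ is block diagonal, Hermitian and independent of $\lambda$. Since $f\perp\bar\phi^t$, its eigenvalues are $1$ and
\begin{equation}\label{eq-eig}
1+\varepsilon|a_i|^2|f|^2|\phi|^2,\qquad i=1,2.
\end{equation}
These numbers are positive on $M$, because $|a_i|^2|f|^2|\phi|^2\le\frac14\cdot\frac{21}{16}\cdot\frac{33}{16}<1$ for $|z|\le\frac12$. We define
\[F=(I+Z)H^{-1/2}.\]
From $Z^*=-Z$ we get $F^*F=I$. Moreover $F$ is twisted and $F(0)=I$. Using $X^2=0$ we obtain
\begin{equation}\label{eq-Birk}
F=(I+\lambda^{-1}X)\,F_+,\qquad F_+=(I+XX^*-\lambda X^*)H^{-1/2}.
\end{equation}
Since $I-Z=h(I+Z)h$, we have $\det(I+Z)^2=\det H$. So the polynomial $F_+$ satisfies $(\det F_+)^2=1$, and \eqref{eq-Birk} is the Birkhoff factorization of $F$.

By \eqref{eq-pot} and Lemma \ref{lem-recog}, $F$ is an extended frame on $M$. Both $F$ and $F^{-1}=F^*$ are Laurent polynomials, so the harmonic map $\F=F|_{\lambda=1}K$ is of finite uniton type. Its normalized potential at the base point $0$ is $\lambda^{-1}X'\dd z$, to which Lemma \ref{lem-nonsolv} applies. Concretely, $\tr(X'(z)X'(0))=6z^5$.

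\smallskip
{\em Other base points.} Let $p\in M$. By \eqref{eq-Birk},
\[F(p)^{-1}=F(p)^*=g_-\,(I+\lambda X(p)^*),\qquad g_-:=F_+(p)^*\in\Lambda^-GL(6,\C).\]
We apply Lemma \ref{lem-dress} to $g=I+\lambda X(p)^*$, for which $Y_i=\varepsilon\,\overline{a_i(p)S(p)}^{\,t}$. At $z=p$ the denominators are the numbers \eqref{eq-eig}, so they do not vanish near $p$. With $c=g_-(\infty)$ it follows that, near $p$,
\[F^p_-=g_-\,(I+\lambda^{-1}\tilde X)\,c^{-1},\qquad\eta^p=\lambda^{-1}c\,\tilde X'c^{-1}\dd z.\]
Neither $\tilde a_1$ nor $\tilde a_2$ vanishes identically. By Lemma \ref{lem-nonsolv}, the values of $\lambda\eta^p$ lie in no solvable subalgebra.

\smallskip
{\em Fullness.} Suppose that $g\in G$ fixes every $\F(z)$. Then $g\in K$, and at $\lambda=1$ we have $gFg^{-1}=Fk$ for a $K$-valued function $k$ with $k(0)=e$. Both sides are extended frames with value $e$ at $0$, so they agree for all $\lambda$. Comparing normalized potentials, and using $X(0)=0$, we see that $g$ commutes with every $X(z)$.

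As $g\in G^\sigma$, it is represented by a block diagonal or a block off-diagonal matrix, with invertible blocks $g_1$ in the first row and $g_2$ in the second. In the off-diagonal case $gX=Xg$ gives $z\,g_1S=Sg_2$, which is impossible at $z=0$. In the diagonal case it gives $g_1S=Sg_2$ and $g_2S=Sg_1$. Then $g_1$ and $g_2$ commute with the matrices $S(z)S(w)=(z-w)^2f(z)\phi(w)$, which span all $3\times3$ matrices. So $g_1$ and $g_2$ are scalar, and they are equal. Hence $g=e$ in $G$. This completes case (b).

\smallskip
{\em Extension to $S^2$.} Let $\varepsilon=1$. The three-plane $\F(z)=(I+Z)|_{\lambda=1}(\C^3\oplus0)$ is the graph of $z^2S-\bar z\bar S^t$. It is the orthogonal sum of the line $\{f,\bar\phi^t\}^\perp\oplus0$ and of the lines spanned by
\[\big(f,\,-\bar z|f|^2\bar\phi^t\big)\qquad\hbox{and}\qquad\big(\bar\phi^t,\,z^2|\phi|^2f\big).\]
Put $\zeta=1/z$, $f_0=(\zeta^2,\zeta,1)^t$ and $\phi_0=(1,-2\zeta,\zeta^2)$, so that $f=z^2f_0$ and $\phi=z^2\phi_0$. The three lines become $\{f_0,\bar\phi_0^t\}^\perp\oplus0$ and the lines spanned by
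\[\big(\bar\zeta^5f_0,\,-|f_0|^2\bar\phi_0^t\big)\qquad\hbox{and}\qquad\big(\zeta^6\bar\phi_0^t,\,|\phi_0|^2f_0\big).\]
They extend smoothly to $\zeta=0$. So $\F$ extends to a smooth map on $S^2$, which is harmonic by continuity. On a punctured disc around $\infty$, an extended frame defined near $\infty$ differs from $F$ by a constant loop on the left and a $K$-valued function on the right. After removing the constant loop, (U1) holds on $S^2$, and (U2) holds by continuity. This completes case (a).

For case (c) take $z\mapsto(\F(z),\F(1/z))$ and $G=PU(6)\times PU(6)$. This map is full and of finite uniton type, because both components are. Its normalized potential at $p$ is the pair of the potentials of the components. At least one of $p$ and $1/p$ is finite, and the projections of a solvable subalgebra are solvable. So (c) follows from (a). \qed

\subsection{Remarks on exceptional base points, dressing and Willmore surfaces}

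The same example shows that the set $D$ in Theorem \ref{thm-main} cannot always be empty.

\begin{proposition}\label{prop-sharp}
For the maps {\rm(a)} and {\rm(b)} and the base point $p=0$, no dressing of $F^p$ has a normalized potential with values in $\lambda^{-1}$ times a solvable Lie subalgebra.
\end{proposition}

\begin{proof}
Let $g_+\in\Lambda^+\GC_\sigma$ and $c=g_+(0)$. The loop $c^{-1}g_+$ has a unique lift $g=I+\lambda Y+\cdots$ to $\Lambda^+SL(6,\C)$. By uniqueness the lift is twisted, so $Y$ is block off-diagonal. As $a_i(0)=0$, the denominators in Lemma \ref{lem-dress} equal $1$ at $z=0$. Near $0$ the dressed potential is therefore $\lambda^{-1}c\tilde X'c^{-1}\dd z$, and Lemma \ref{lem-nonsolv} applies.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The proof of \cite[Theorem 4.20]{DW} factors a positive loop $\hat V_+(z,\lambda)$, pointwise in $\lambda$, along a parabolic subgroup and the opposite unipotent group. It then treats both factors as positive loops. This requires $\hat V_+(z,\lambda)$ to lie in the open cell for all $|\lambda|\le1$. The convergence $F(z)\to e$ at the base point yields this only for $\lambda$ in compact subsets of $\C^*$, since the base point may belong to the discrete set on which $\hat V_+$ is undefined. The factors can therefore have poles near $\lambda=0$.
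\item The failure cannot be seen on the classical homogeneous examples. Suppose that $F(z,\mu\lambda)=\gamma_\xi(\mu)^{-1}F(z,\lambda)\gamma_\xi(\mu)$ for all $\mu\in S^1$. Then $F^p$ and $F^p_-$ satisfy the same relation, and so $\lambda\eta^p$ takes values in $\mathfrak g^\xi_1$ for every $p$.
\item The coarse classification of Willmore two-spheres in \cite{Wang} starts from (A). Theorem \ref{thm-main} provides this starting point up to dressing, for base points outside a discrete set. Our examples are not conformal Gauss maps, and we do not decide whether dressing can be avoided for that special class. Constructions of surfaces from nilpotent potentials use only the direction of Proposition \ref{prop-conv} and are not affected.
\end{enumerate}
\end{remark}

\end{document}
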